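# Wandering compacta of meromorphic functions: a short proof by expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martí-Pete, Rempe and Waterman proved that every compact plane set is a wandering compact set of a transcendental meromorphic function, with its boundary components as Julia components and its interior components as Fatou components. We give a short proof of their theorem from Cauchy's formula, the Schwarz lemma and basic facts on normal families. The function is a series of rational functions, with all approximation errors fixed in advance. It is close to $6z$ near the orbit of the set and close to $0$ away from it. As a by-product, it can be taken to have finite order.

## 1. Introduction

Let $f$ be meromorphic in $\mathbb C$. We write $f^n$ for its $n$-th iterate, with $f^0=\mathrm{id}$. The *Fatou set* $F(f)$ is the largest open set on which the iterates are defined and form a normal family. The *Julia set* is $J(f)=\mathbb C\setminus F(f)$. The *escaping set* $I(f)$ consists of the points at which all iterates are defined and tend to $\infty$. A component $U$ of $F(f)$ is a *wandering domain* if the sets $f^n(U)$ lie in pairwise distinct components of $F(f)$. See [1] for background.

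We prove the main theorem of Martí-Pete, Rempe and Waterman [6, Theorem 1.3].

**Theorem.** *Let $K\subset\mathbb C$ be compact. There is a transcendental meromorphic function $f$ such that $f^n\to\infty$ uniformly on $K$, the sets $f^n(K)$ are pairwise disjoint, and:*

1. *every component of $\partial K$ is a component of $J(f)$;*
2. *every component of $K$ is a component of $I(f)$ and of $\overline{I(f)}$;*
3. *every component of $\operatorname{int}K$ is a wandering domain of $f$.*

It yields the following characterisations [6, Theorems 1.1 and 1.2].

**Corollary.** *A bounded domain $U$ is a Fatou component of some meromorphic function if and only if $U=\operatorname{int}\overline U$. A plane continuum is a Julia component of some meromorphic function if and only if it has empty interior.*

### Previous proofs

Eremenko and Lyubich [3] introduced approximation theory as a way to construct wandering domains. Boc Thaler [2] used it to prescribe their exact shape for entire functions, and [5] extended his result to compact sets with connected complement.

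The proof in [6] develops this scheme, and it is the simplest earlier proof of the Theorem that I know. It follows a shrinking sequence of neighbourhoods of $K$ under the iterates of successive approximants, and sends their boundaries into an attracting basin. For the next step to be possible, the iterates must stay univalent on these neighbourhoods. Each error is therefore chosen by means of a stability lemma for univalent iterates, imported from [5].

Evdoridou, Martí-Pete and Rempe [4] recover the Theorem from a much more general result, proved using approximation with interpolation and conjugacies between non-autonomous systems. The recent constructions of unbounded wandering domains in [7, 9] also carry univalence through an induction.

### What is new

We replace the translation used as a model in [6] by the expanding map $6z$. The dynamics then magnifies the fine structure of $K$, so we can work with neighbourhoods of *constant* width. At constant width, a single Schwarz estimate is enough. Its upper bound controls the accumulated errors, and its lower bound separates $K$ from the rest of the Julia and escaping sets.

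| | Proof in [6] | This proof |
|---|---|---|
| Sets followed under iteration | Two neighbourhoods of $K$ and a boundary, new at each step | $K$ alone |
| Function approximated | Three pieces, one being the previous approximant with its poles | $6z$ near a compact set, $0$ away from it |
| Error at step $n$ | Chosen to preserve four dynamical conditions | $9^{-n-1}$ |
| Univalence of iterates | An inductive hypothesis, maintained by a lemma from [5] | Not needed to construct $f$ |
| Separation of $K$ | Built in, one boundary at a time | Deduced from inequality (5) |

Section 2 contains the whole proof, including the case of Runge's theorem that it uses. Section 3 deduces the Corollary. Section 4 shows that the explicit errors give $f$ finite order, whereas [6] gives no bound on growth.

Two ideas are kept from [2, 5, 6]: adapting each approximation to the image of $K$ under an iterate of the previous approximant, and separating $K$ by an attracting basin. Expanding affine maps appear in [5, 7] for another purpose, namely to map strips over one another. Lemma 1 is Runge's original argument [8], and Lemma 4 adapts the standard expansivity argument of hyperbolic dynamics.

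## 2. Proof of the Theorem

### Two classical estimates

**Lemma 1.** *For every compact $X\subset\mathbb C$ and every $\varepsilon>0$ there is a rational function $r$ with*
$$|r(z)-6z|\le\varepsilon\ \text{ if }\operatorname{dist}(z,X)\le2,\qquad |r(z)|\le\varepsilon\ \text{ if }\operatorname{dist}(z,X)\ge3 .$$

*Proof.* If $X=\emptyset$, take $r=0$. Otherwise, take a square grid of side $1/4$, and let $Q$ be the union of the closed squares that come within distance $5/2$ of $X$. All points $z$ in the statement are at distance at least $1/10$ from $\partial Q$. By Cauchy's formula,
$$\frac1{2\pi i}\int_{\partial Q}\frac{6\zeta}{\zeta-z}\,d\zeta$$
equals $6z$ in the first case and $0$ in the second. The $\zeta$-derivative of the integrand is bounded on $\partial Q$, uniformly in these $z$. So we may take $r$ to be a sufficiently fine Riemann sum. ∎

**Lemma 2.** *Let $g$ be meromorphic in $\mathbb C$. If $|g(\zeta)-6\zeta|\le1$ on the disc $|\zeta-w|<1$ and at the point $\zeta=z$, then*
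$$4|z-w|\le|g(z)-g(w)|\le8|z-w|.$$

*Proof.* Put $h(\zeta)=g(\zeta)-6\zeta$. It suffices to show that $|h(z)-h(w)|\le2|z-w|$. This is trivial if $|z-w|\ge1$, and otherwise it is the Schwarz lemma applied to $(h-h(w))/2$. ∎

### The function

For $n\ge0$ let
$$\Delta_n=\{z:|z-10\cdot6^n|\le2\cdot6^n-1\}.$$
These discs lie in $\{\operatorname{Re}z\ge9\}$, tend to $\infty$, and are at distance more than $30$ from one another. Moreover,
$$z\in\Delta_n\ \text{ and }\ |w-6z|\le1\quad\Longrightarrow\quad w\in\Delta_{n+1}.\tag{1}$$

We may assume that $K\neq\emptyset$ and, after an affine conjugation, that $K\subset\Delta_0$. Starting with $f_0=0$, define
$$X_n=f_n^n(K)\cap\Delta_n,\qquad f_{n+1}=f_n+r_n,$$
where $r_n$ is given by Lemma 1 for $X=X_n$ and $\varepsilon=9^{-n-1}$. Here $f_n^n$ is the $n$-th iterate of the rational map $f_n$, so $X_n$ is compact. (Lemma 3 will show that intersecting with $\Delta_n$ removes nothing.)

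On any bounded set, $|r_n|\le9^{-n-1}$ for all large $n$. Hence
$$f=f_\infty=\sum_{n=0}^\infty r_n$$
is meromorphic in $\mathbb C$. This completes the construction.

### The orbit of $K$

A point within distance $2$ of $X_k$ is at distance more than $3$ from every other $X_j$. Also $\sum_{j\ge n}9^{-j-1}<9^{-n}$. So for integers $k<n$ and for $n\le m\le\infty$,
$$|f_m(z)-6z|<1\quad\text{and}\quad|f_m(z)-f_n(z)|<9^{-n}\qquad\text{if }\operatorname{dist}(z,X_k)\le2.\tag{2}$$

**Lemma 3.** *Let $a\in K$ and $n\ge0$. Then $f_n^n(a)\in X_n$, and $|f_m^n(a)-f_n^n(a)|\le1$ for all $n\le m\le\infty$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Put $z_k=f_m^k(a)$ and $w_k=f_n^k(a)$. For each $k<n$, both points are within distance $1$ of $X_k$ by the inductive hypothesis. Thus (2) holds on the discs of radius $1$ about them.

In particular, $|w_{k+1}-6w_k|<1$ for $k<n$. So $w_n\in\Delta_n$ by (1), which means that $w_n\in X_n$. Next, (2) and Lemma 2 give, for $k<n$,
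$$|z_{k+1}-w_{k+1}|\le|f_m(z_k)-f_n(z_k)|+|f_n(z_k)-f_n(w_k)|\le9^{-n}+8|z_k-w_k|.$$
Since $z_0=w_0$, it follows that $|z_k-w_k|\le9^{k-n}$ for all $k\le n$. ∎

Taking $m=\infty$, we see that all iterates of $f$ are defined and finite on $K$. Put
$$K_n=f^n(K),\qquad d_n(z)=\operatorname{dist}(z,K_n).$$
Each $K_n$ is compact, and by Lemma 3, $d_n(z)$ differs from $\operatorname{dist}(z,X_n)$ by at most $1$. Therefore
$$|f(z)-6z|<1\qquad\text{if }d_n(z)\le1,\tag{3}$$
$$|f(z)|<1\qquad\text{if }4\le d_n(z)\le8\ \text{ or }\ \operatorname{Re}z<1.\tag{4}$$
Indeed, (3) follows from (2), and the points in (4) are at distance at least $3$ from every $X_j$.

By (1) and (3), $K_n\subset\Delta_n$. So the sets $K_n$ are pairwise disjoint, and $f^n\to\infty$ uniformly on $K$. By (3) and (4), $f$ has no finite or infinite limit at $\infty$, so it is transcendental.

### Separation

Suppose that $d_n(z)\le1$. By (3), Lemma 2 applies to $f$, to $z$ and to every $w\in K_n$. Taking the infimum over $w$ gives
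$$4\,d_n(z)\le d_{n+1}(f(z))\le8\,d_n(z)\qquad\text{if }d_n(z)\le1.\tag{5}$$

Let $B$ be the open set of points whose orbit enters the unit disc $\mathbb D$. By (4), $f(\mathbb D)\subset\mathbb D$. So orbits in $B$ are bounded, and $B\subset F(f)$ by Montel's theorem. Thus $B$ is disjoint from $J(f)$ and from $\overline{I(f)}$.

**Lemma 4.** *If a connected set $C\subset\mathbb C\setminus B$ meets $K_n$, then $C\subset K_n$.*

*Proof.* If $d_n(z)=1$, then $f^2(z)\in\mathbb D$ by (5) and (4), so $z\in B$. Hence $d_n$ omits the value $1$ on $C$. It takes the value $0$ there, so $d_n<1$ on $C$ by connectedness.

By (3), $f$ has no pole on $C$. So $f(C)$ is a connected subset of $\mathbb C\setminus B$ that meets $K_{n+1}$, and the argument can be repeated. With (5), this gives
$$4^jd_n(z)\le d_{n+j}(f^j(z))<1\qquad\text{for all }z\in C\text{ and }j\ge0.$$
Hence $d_n=0$ on $C$. ∎

### Conclusion

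The iterates tend to $\infty$ uniformly on $K_n$, so $\operatorname{int}K_n\subset F(f)$. Conversely, let $W$ be a Fatou component that meets $K_n$. On $W$ the iterates form a normal family of holomorphic functions. They tend to $\infty$ at one point, and hence at every point. So $W\cap B=\emptyset$, and $W\subset K_n$ by Lemma 4.

The Fatou components that meet $K_n$ are therefore exactly the components of $\operatorname{int}K_n$. As the sets $K_n$ are pairwise disjoint, this proves part 3. It also shows that $J(f)\cap K=\partial K$.

Finally, let $S$ be one of the sets $J(f)$, $I(f)$, $\overline{I(f)}$. Then $S\cap K$ equals $\partial K$, $K$, $K$, respectively. Since $S\cap B=\emptyset$, Lemma 4 shows that every component of $S$ that meets $K$ lies in $S\cap K$. So every component of $S\cap K$ is a component of $S$. This proves parts 1 and 2, and completes the proof of the Theorem. ∎

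## 3. Proof of the Corollary

For sufficiency, apply the Theorem to $\overline U$ or to the given continuum.

Necessity follows from a standard observation. Let $f$ be a non-constant meromorphic function and let $V\subset\mathbb C$ be open. *If there are two non-empty open sets such that each iterate, where defined on $V$, omits one of them, then $V\subset F(f)$.*

To see this, note first that all iterates are defined on $V$. This is clear if $f$ is rational. If $f$ is transcendental and $f^n$ were the first iterate with a pole in $V$, then $f^{n+1}$ would have an essential singularity there, contradicting the Casorati–Weierstrass theorem. By Montel's theorem, the iterates on $V$ now form a union of two normal families, which is normal.

Let $U$ be a bounded Fatou component of $f$, and put $V=\operatorname{int}\overline U$. Each $f^n(U)$ is either contained in $U$ or disjoint from $U$. By continuity, on $V$ the iterate $f^n$ omits either $\mathbb C\setminus\overline U$ or $U$. So $V\subset F(f)$. Since $U\subset V\subset\overline U$, the set $V$ is connected, and hence $V=U$.

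Let $X$ be a bounded component of $J(f)$. Then $J(f)\ne\mathbb C$, so $F(f)$ is a non-empty open set. By complete invariance, the iterates omit it on $\operatorname{int}X$. Hence $\operatorname{int}X\subset F(f)\cap J(f)=\emptyset$. ∎

## 4. Further properties of the function

This section is not needed for the Theorem. The functions of [6] have infinitely many poles, and their iterates are injective on $K$. Ours share these properties, and their growth can also be bounded.

**Proposition.** *The function $f$ of Section 2 has infinitely many poles, and every iterate is injective on $K$. It can be chosen to have order at most $7$.*

*Proof.* By (3) and Lemma 2, $|f^n(a)-f^n(b)|\ge4^n|a-b|$ for $a,b\in K$. This gives injectivity.

The circles $|z|=20\cdot6^n$ are at distance more than $3$ from every $\Delta_j$, so $|f|<1$ on them. Suppose that $f$ had finitely many poles. Subtracting their principal parts would leave an entire function, bounded by the maximum principle. Then $f$ would be rational, which it is not.

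For the order, apply the proof of Lemma 1 to $X_n\subset\Delta_n$, and put $R=6^n$. The boundary $\partial Q$ consists of $O(R^2)$ grid edges. On it, the $\zeta$-derivative of the integrand has modulus at most $60+600|\zeta|=O(R)$. Cutting each edge into $M$ equal pieces therefore gives a Riemann sum with error $O(R^3/M)$. Since $9^n\le R^2$, the error is at most $9^{-n-1}$ for some $M=O(R^5)$.

With this choice, $r_n$ has $O(R^7)$ poles, all simple and within distance $3$ of $\Delta_n$. So $f$ has $O(t^7)$ poles in $|z|\le t$. For $t=20\cdot6^n$ we have $|f|<1$ on $|z|=t$, so the Nevanlinna characteristic satisfies $T(t,f)=N(t,f)=O(t^7)$. Since $T$ is increasing, $T(t,f)=O(t^7)$ for all large $t$. Undoing the affine conjugation does not change the order. ∎
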